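\documentclass{amsart}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor = black, citecolor = black}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\newcommand{\norm}[1]{\lVert{#1}\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the volume estimate for tubes]{A short proof of the volume estimate for tubes under integral curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the estimate of Y. K. Chahine \cite{C20} for the volume of a tube around a closed minimal submanifold $\Sigma^m\subset M^n$ in terms of an $L^p$ norm of the $k$-Ricci curvature, including its explicit constants. Along each normal geodesic we compare with two solutions of one scalar Jacobi equation, and the main step becomes a single application of H\"older's inequality. The argument yields a stronger, scale invariant inequality which holds for all $p>\max\{n-m,n/2\}$.
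\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a closed submanifold $\Sigma^m$ of a complete Riemannian manifold $M^n$, write $T(\Sigma,r)=\{x\in M: d(x,\Sigma)\leq r\}$ for the tube of radius $r>0$. Heintze and Karcher \cite{HK78} bounded its volume under a pointwise lower bound on sectional curvature. For minimal $\Sigma$, Chahine \cite{C20} showed that an $L^p$ bound on the negative part of the $k$-Ricci curvature is enough. The purpose of this paper is to give a short proof of that result (Theorem \ref{thm:chahine}) by way of a stronger one (Theorem \ref{thm:main}).

We keep the conventions of \cite{C20}. If $e$ is a unit tangent vector and $\mathcal V\subset e^\perp$ has orthonormal basis $e_1,\dots,e_k$, then
$$Ric_k(e,\mathcal V)=\sum_{i=1}^k\langle R(e_i,e)e,e_i\rangle ,$$
and $\rho_k(x)$ is the least value of this sum over all such pairs $(e,\mathcal V)$ at $x$. We write $f_-=\max\{-f,0\}$, and $\norm{\cdot}_p$ is the norm of $L^p(M)$.

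Under integral bounds on the Ricci curvature, the volumes of balls and of tubes around hypersurfaces were estimated in \cite{G88,Y92,PW97}. Petersen, Shteingold and Wei \cite{PSW97} treated tubes around geodesics using sectional curvature. All intermediate dimensions are covered by the following theorem.

\begin{theorem}[{Chahine \cite[Theorem 1.1]{C20}}]\label{thm:chahine}
Suppose that $\Sigma^m$ is a closed minimal submanifold of a complete Riemannian manifold $M^n$, that $0<m<n-1$, and that $k=\min\{m,n-m-1\}$. Fix $H\leq 0$ and $p>n-k$, and write $b=\norm{(\rho_k-H)_-}_p$. Then for every $r>0$,
$$\vol(T(\Sigma,r))\leq\left(w(r)^{n-m-1}+2^{p/\alpha}b^{\beta p}w(r)^p\right)e^{\kappa r^{2\alpha}},$$
where
\begin{gather*}
\alpha=\frac{n-k-1}{n-k},\qquad \beta=\frac1{n-m-1}-\frac1p,\\
\delta=4(n-k-1)+\frac4k\cdot\frac{2p-1}{p-n+k},\qquad \kappa=\frac{(\delta|H|)^\alpha}{2\alpha},\\
w(r)=\left(\tfrac{\alpha}{n-m-1}\right)^{\frac1{n-k-1}}\left(\vol(\mathbb S^{n-m-1})\vol(\Sigma)r^{n-m}\right)^{\frac1{n-m-1}}+\delta b^{1-\beta}r^2 .
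\end{gather*}
\end{theorem}

The proof in \cite{C20} extends the method of \cite{PSW97}. The mean curvature of the level sets of $d(\cdot,\Sigma)$ is split into two partial traces, and an integral inequality is proved for each of the corresponding factors of the volume density. The product of the positive parts of the traces is estimated in $L^p$ by integration by parts. These estimates lead to a nonlinear second order differential inequality for the volume, which is then integrated in several stages. We know of no other proof. The recent comparison theorems of Pan--Yi \cite{PY26} and Kwong--Lee--Ricci \cite{KLR26} go in a different direction. The latter does retain integrals of curvature along geodesics, but they are not weighted by the volume density, as the integrals in an $L^p$ norm are.

We will prove the following inequality directly. Put $\cs_H(r)=\cosh(\sqrt{|H|}\,r)$ for $H\leq0$, and denote the volume of the flat model tube by
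$$F(r)=\frac{1}{n-m}\vol(\mathbb S^{n-m-1})\vol(\Sigma)\,r^{n-m}.$$

\begin{theorem}\label{thm:main}
Let $M$, $\Sigma$, $k$ and $H$ be as in Theorem \ref{thm:chahine}, and put
$$K=(\rho_k/k-H)_-,\qquad p_0=\max\{n-m,\,n/2\}.$$
Then for every $p>p_0$ and $r>0$,
$$\vol(T(\Sigma,r))\leq \cs_H(r)^{n-1}\left(F(r)^{1/p}+\frac{n-1}{p-p_0}\,r^2\,\norm{K}_{L^p(T(\Sigma,r))}\right)^p.$$
\end{theorem}

\begin{remark}\label{rem:compare}
Since $H\leq H/k$ and $k\leq\min\{m,n/2\}$, we have
\begin{equation}\label{eq:compare}
K\leq\tfrac1k(\rho_k-H)_-\qquad\text{and}\qquad p_0\leq n-k .
\end{equation}
The second inequality is strict when $m\geq n/2$. In codimension two with $n\geq4$, for example, the condition $p>n-1$ of Theorem \ref{thm:chahine} is relaxed to $p>n/2$.
\end{remark}

The generalization of Cheeger's lemma given in \cite{PSW97,C20} therefore extends to this larger range of exponents, in an explicit form.

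\begin{corollary}\label{cor:cheeger}
In the setting of Theorem \ref{thm:main}, suppose that $M$ is closed with $\vol(M)\geq v_0>0$ and $\diam(M)\leq D$, and put $v_1=v_0/\cs_H(D)^{n-1}$. Then
$$\norm{K}_p\leq\frac{(p-p_0)\,v_1^{1/p}}{2(n-1)D^2}\qquad\text{implies}\qquad\vol(\Sigma)\geq\frac{(n-m)\,v_1}{2^p\vol(\mathbb S^{n-m-1})D^{n-m}}.$$
\end{corollary}

The idea of the proof is to let the comparison model depend on the geodesic. Along each normal geodesic we bound the two partial traces by means of the fundamental solutions $J$ and $Y$ of $y''=Ky$. Unlike the factors of the true volume density, these functions are monotone and solve the \emph{same} equation, so that
\begin{equation}\label{eq:identity}
(J'Y')'=K\,(JY)'.
\end{equation}
H\"older's inequality applied to \eqref{eq:identity} gives a pointwise bound for the growth of the volume density. No differential inequality for the volume is needed, and nothing is differentiated across the cut locus.

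Several ingredients come from earlier work. The splitting into partial traces and the Riccati inequality for them are taken from \cite{C20}; we reprove what we use. The insight that one should estimate the product of a tangential and a normal term is due to \cite{PSW97}. Differentiating a root of a volume ratio follows \cite{PW97}. Comparison with solutions of $y''=Ky$ is standard under pointwise curvature decay conditions, see \cite{DLL22} and \cite[Section 2]{L25}, where the pair $J,Y$ and its Wronskian appear. Our contribution is the use of \eqref{eq:identity} to control this model by the $L^p$ norm of $K$ (Lemma \ref{lem:key}).

Section \ref{sec:prelim} recalls the standard formulas for tubes, and Section \ref{sec:hessian} sets up the comparison. Theorem \ref{thm:main} is proved in Section \ref{sec:integral}. In Section \ref{sec:constants} we deduce Theorem \ref{thm:chahine} and Corollary \ref{cor:cheeger}.

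\section{Preliminaries}\label{sec:prelim}

Throughout, $M$, $\Sigma$, $k$, $H$ and $K$ are as in Theorem \ref{thm:main}. As in \cite{C20}, $M$ is connected and $\Sigma$ is embedded. We abbreviate $\ell=n-m-1$, so that $m+\ell=n-1$ and $k=\min\{m,\ell\}$. The facts in this section are classical, see \cite{HK78,G04}.

\subsection{Polar coordinates and the volume density}
Let $\hat\nu$ be the unit normal bundle of $\Sigma$, whose volume is $\vol(\mathbb S^\ell)\vol(\Sigma)$. For $\xi\in\hat\nu$ let $\gamma_\xi(t)=\exp(t\xi)$, and let $t_c(\xi)\in(0,\infty]$ be the supremum of the times $t$ with $d(\gamma_\xi(t),\Sigma)=t$. The polar volume density $\mathcal A(t,\xi)$ is the Jacobian of $(t,\xi)\mapsto\gamma_\xi(t)$ for $0<t<t_c(\xi)$, where it is smooth and positive, and is set equal to $0$ for $t\geq t_c(\xi)$. For measurable $f\geq0$ on $M$,
\begin{equation}\label{eq:polar}
\int_{T(\Sigma,r)}f\,dvol=\int_{\hat\nu}\int_0^r f(\gamma_\xi(t))\,\mathcal A(t,\xi)\,dt\,d\xi .
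\end{equation}

\subsection{The Riccati equation and its initial conditions}
Fix $\xi\in\hat\nu$ based at $x$, write $\gamma=\gamma_\xi$, and identify each $\dot\gamma(t)^\perp$ with $\xi^\perp$ by parallel transport. Decompose $\xi^\perp$ orthogonally as $\mathcal H\oplus\mathcal V$, where $\mathcal H=T_x\Sigma$ has dimension $m$ and $\mathcal V$ has dimension $\ell$. For $0<t<t_c$, the Hessian of $d(\cdot,\Sigma)$ at $\gamma(t)$ defines a symmetric operator $S(t)$ on $\xi^\perp$, and
\begin{equation}\label{eq:riccati}
\mathcal A'=(\tr S)\,\mathcal A,\qquad S'+S^2=-R(\,\cdot\,,\dot\gamma)\dot\gamma .
\end{equation}
As $t\to0$,
\begin{equation}\label{eq:initial}
t^{-\ell}\mathcal A\to1,\qquad S(t)=t^{-1}\Pi+S_\xi+O(t).
\end{equation}
Here $\Pi$ is the orthogonal projection onto $\mathcal V$, and $S_\xi$ is the Weingarten map of $\Sigma$ on $\mathcal H$, extended by zero on $\mathcal V$. Minimality of $\Sigma$ means that $\tr S_\xi=0$.

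\section{Hessian comparison with a variable model}\label{sec:hessian}

Keep $\xi$ fixed and write $K(t)=K(\gamma(t))$, a continuous nonnegative function. Define $J$ and $Y$ on $[0,\infty)$ by
\begin{align*}
J''&=KJ, & J(0)&=1, & J'(0)&=0,\\
Y''&=KY, & Y(0)&=0, & Y'(0)&=1.
\end{align*}
Both are convex as long as they are nonnegative, so $J\geq1$, $J'\geq0$ and $t\leq Y\leq tY'$ for all $t$. For $t>0$ put
$$u=J'/J,\qquad v=Y'/Y,$$
so that $u'+u^2=v'+v^2=K$. The Wronskian $JY'-J'Y$ is identically $1$, and hence $0<v-u=1/(JY)\leq1/t$. Altogether,
\begin{equation}\label{eq:uv}
0\leq u\leq v,\qquad \frac1t\leq v\leq u+\frac1t .
\end{equation}
In particular, $u$ and $v-1/t$ tend to $0$ as $t\to0$.

The constant $H$ will be absorbed by passing to the normalized density
$$A(t,\xi)=\mathcal A(t,\xi)/\cs_H(t)^{n-1}.$$
Note that $A\leq\mathcal A$, and that $t^{-\ell}A\to1$ as $t\to0$.

\begin{lemma}\label{lem:comparison}
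For $0<t<t_c$ we have $A'/A\leq mu+\ell v$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be $\mathcal H$ or $\mathcal V$, let $e_1,\dots,e_j$ be an orthonormal basis of $\mathcal W$, and put $f=\frac1j\sum_i\langle Se_i,e_i\rangle$. Since $j\geq k$, averaging over the $k$-element subsets of the basis gives $Ric_j(\dot\gamma,\mathcal W)/j\geq\rho_k/k\geq H-K$. By the Cauchy--Schwarz inequality, $f^2\leq\frac1j\sum_i|Se_i|^2=\frac1j\sum_i\langle S^2e_i,e_i\rangle$. Thus \eqref{eq:riccati} gives
$$f'+f^2\leq K+|H| .$$

The function $\chi=\cs_H'/\cs_H$ satisfies $\chi\geq0$, $\chi(0)=0$ and $\chi'+\chi^2=|H|$. Put $g=u+\chi$ if $\mathcal W=\mathcal H$, and $g=v+\chi$ if $\mathcal W=\mathcal V$. Both summands are nonnegative, so $g\geq0$ and
$$g'+g^2\geq K+|H| .$$
By \eqref{eq:initial} and minimality, $f-g\to0$ as $t\to0$. Wherever $f>g$ we have $(f-g)'\leq g^2-f^2<0$, so $f-g$ never becomes positive. Combining the two choices of $\mathcal W$ gives $\tr S\leq mu+\ell v+(n-1)\chi$. The lemma follows, since $A'/A=\tr S-(n-1)\chi$.
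\end{proof}

\section{Volume estimates from integral curvature bounds}\label{sec:integral}

By Lemma \ref{lem:comparison} and \eqref{eq:uv}, the ratio $B=t^{-\ell}A$ satisfies
\begin{equation}\label{eq:B}
B'/B\leq mu+\ell(v-1/t)\leq(n-1)u .
\end{equation}
It remains to estimate the single function $u$. The estimate must involve the curvature weighted by the density of $M$, which may be far smaller than the density $J^mY^\ell$ of the model.

\begin{lemma}\label{lem:key}
Let $p>p_0$ and $\Lambda=(p-1)/(p-p_0)$. For $0<t<t_c$,
$$u(t)^pA(t)\leq2(\Lambda t)^{p-1}\int_0^tK^pA\,ds .$$
\end{lemma}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $C=(n-1)/(p-p_0)$ and $E(\xi)=\int_0^rK^p\mathcal A\,dt$. Since $\Lambda\geq1$, we have $\frac{n-1}{p}\Lambda^{1-1/p}\leq\frac{n-1}{p}\Lambda\leq C$. For $0<t<\min\{r,t_c\}$, inequality \eqref{eq:B} and Lemma \ref{lem:key} therefore give
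$$(B^{1/p})'\leq\frac{n-1}p\left(t^{-\ell}u^pA\right)^{1/p}\leq C\left(2E\,t^{p-1-\ell}\right)^{1/p}.$$
The right side is nondecreasing in $t$ because $p>\ell+1$, and $B\to1$ as $t\to0$. Hence $B^{1/p}\leq1+Ct\,(2E\,t^{p-1-\ell})^{1/p}$, that is,
$$A(t,\xi)^{1/p}\leq t^{\ell/p}+C\left(2E(\xi)\,t^{2p-1}\right)^{1/p}.$$
This holds on all of $(0,r)\times\hat\nu$, since $A=0$ for $t\geq t_c$. Now take the norm of $L^p((0,r)\times\hat\nu)$. Minkowski's inequality, \eqref{eq:polar} and $\int_0^r2t^{2p-1}dt\leq r^{2p}$ give
$$\left(\int_{\hat\nu}\int_0^rA\,dt\,d\xi\right)^{1/p}\leq F(r)^{1/p}+Cr^2\norm{K}_{L^p(T(\Sigma,r))}.$$
Since $\mathcal A\leq\cs_H(r)^{n-1}A$ for $t\leq r$, the theorem follows from \eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Put $P=JY$, so that $P(0)=0$, $P'=(u+v)P>0$ and $J'Y'=uvP$. We have $(J'Y')'=KJY'+KJ'Y=KP'$, which is \eqref{eq:identity}, and $J'(0)=0$. Hence
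\begin{equation}\label{eq:mean}
(uvP)(t)=\int_0^tKP'\,ds .
\end{equation}

Next, the function $G=P^{p_0-1}P'/A$ is nondecreasing on $(0,t_c)$. Indeed, $0\leq u\leq v$ gives $P''=2KP+2uvP\geq uP'$, so by Lemma \ref{lem:comparison}
\begin{align*}
G'/G&\geq(p_0-1)(u+v)+u-mu-\ell v\\
&=\bigl(p_0-(n-m)\bigr)(v-u)+(2p_0-n)u\;\geq\;0 .
\end{align*}

Let $I=\int_0^tK^pA\,ds$. Apply H\"older's inequality to \eqref{eq:mean}, and then use the bound $P'/A\leq G(t)P^{1-p_0}$ on $(0,t]$:
\begin{align*}
(uvP)(t)^p&\leq I\left(\int_0^t(P'/A)^{\frac1{p-1}}P'\,ds\right)^{p-1}\\
&\leq I\,G(t)\left(\int_0^tP^{-\frac{p_0-1}{p-1}}P'\,ds\right)^{p-1}=I\,G(t)\,\Lambda^{p-1}P(t)^{p-p_0}.
\end{align*}
The last integral converges because $p>p_0$. As $GP^{p-p_0}=(u+v)P^p/A$, we have shown that at time $t$
$$(uv)^pA\leq\Lambda^{p-1}(u+v)\,I .$$
Finally, $(u+v)/v^p\leq2v^{1-p}\leq2t^{p-1}$ by \eqref{eq:uv}.
\end{proof}

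\begin{remark}
Equation \eqref{eq:mean} says that $uv$ is the mean value of $K$ on $[0,t]$ with respect to the measure $dP$. In the model, then, the product studied in \cite{PSW97,C20} is Hardy's averaging operator applied to the curvature. The weighted use of H\"older's inequality above is the one familiar from proofs of Hardy's inequality.
\end{remark}

\section{Recovering Chahine's constants}\label{sec:constants}

The passage from Theorem \ref{thm:main} to Theorem \ref{thm:chahine} involves no further geometry.

\begin{proof}[Proof of Theorem \ref{thm:chahine}]
We may assume $b<\infty$. Put $N=n-k-1=\max\{m,\ell\}$, so that $\alpha=N/(N+1)$, $p>N+1\geq p_0$, $0<\beta<1$ and $\delta\geq4N$. We need three elementary comparisons:
\begin{gather}
\cs_H(r)^{n-1}\leq e^{\kappa r^{2\alpha}},\label{eq:c1}\\
F(r)^{1/\ell}+\delta b^{1-\beta}r^2\leq w(r),\label{eq:c2}\\
\frac{n-1}{k\ell}\cdot\frac{p}{p-p_0}\leq\delta .\label{eq:c3}
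\end{gather}

For \eqref{eq:c1}, integrate $\tanh s\leq\min\{1,s\}\leq s^{2\alpha-1}$ to get $\log\cosh s\leq s^{2\alpha}/(2\alpha)$. It then suffices that $(n-1)^{1/\alpha}\leq(2N)^{1+1/N}\leq4N\leq\delta$, where we used $2N\leq2^N$.

For \eqref{eq:c2}, the first term of $w(r)$ equals $(\alpha/\ell)^{1/N}((\ell+1)F(r))^{1/\ell}$. Since $N\geq\ell$, we have $(\alpha/\ell)^{1/N}\geq(\ell+1)^{-1/N}\geq(\ell+1)^{-1/\ell}$.

For \eqref{eq:c3}, suppose first that $m\leq3\ell$. Then $n-1\leq4\ell$, and the left side is at most $\frac4k\cdot\frac p{p-n+k}\leq\delta$. If instead $m>3\ell$, then $N=m$, $n-1<4N/3$ and $p_0=n/2<2(N+1)/3<2p/3$. The left side is then at most $(4N/3)\cdot3\leq\delta$.

Now put $X=\vol(T(\Sigma,r))/\cs_H(r)^{n-1}$. By Theorem \ref{thm:main} and \eqref{eq:compare},
$$X^{1/p}-F(r)^{1/p}\leq\frac{n-1}{k(p-p_0)}\,r^2b .$$
Convexity of $x\mapsto x^{p/\ell}$ and \eqref{eq:c3} give
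$$X^{1/\ell}-F(r)^{1/\ell}\leq\frac p\ell X^\beta\left(X^{1/p}-F(r)^{1/p}\right)\leq\delta r^2b^{1-\beta}(bX)^\beta ,$$
and so $X^{1/\ell}\leq w(r)\max\{1,bX\}^\beta$ by \eqref{eq:c2}. If $bX\leq1$ this says $X\leq w(r)^\ell$, and otherwise it says $X\leq b^{\beta p}w(r)^p$. With \eqref{eq:c1} we conclude that
$$\vol(T(\Sigma,r))\leq\max\left\{w(r)^{n-m-1},\;b^{\beta p}w(r)^p\right\}e^{\kappa r^{2\alpha}},$$
which implies the stated inequality.
\end{proof}

\begin{remark}
We have used $\rho_k$ as it is defined in \cite{C20}, namely as a minimum of sums. If one prefers the average $\rho_k/k$ and takes $b=\norm{K}_p$, the same deduction applies with $k\delta$ in place of $\delta$ in the definition of $w$, and with $\kappa$ unchanged.
\end{remark}

It remains to prove the lower bound for the volume of $\Sigma$.

\begin{proof}[Proof of Corollary \ref{cor:cheeger}]
Since $T(\Sigma,D)=M$, Theorem \ref{thm:main} and the hypothesis on $\norm{K}_p$ give $v_1^{1/p}\leq F(D)^{1/p}+\frac12v_1^{1/p}$. Hence $F(D)\geq2^{-p}v_1$, as claimed.
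\end{proof}

\begin{thebibliography}{99}

\bibitem{C20}
Y. K. Chahine, \emph{Volume estimates for tubes around submanifolds using integral curvature bounds}, J. Geom. Anal. \textbf{30} (2020), 4071--4091. Statements and definitions are quoted from arXiv:1810.01935.

\bibitem{DLL22}
Y. Dong, H. Lin, and L. Lu, \emph{Sobolev inequalities in manifolds with asymptotically nonnegative curvature}, arXiv:2203.14624.

\bibitem{G88}
S. Gallot, \emph{Isoperimetric inequalities based on integral norms of Ricci curvature}, Ast\'erisque \textbf{157--158} (1988), 191--216.

\bibitem{G04}
A. Gray, \emph{Tubes}, second ed., Progress in Mathematics, vol. 221, Birkh\"auser, Basel, 2004.

\bibitem{HK78}
E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{KLR26}
K.-K. Kwong, J. Lee, and F. Ricci, \emph{Jacobian estimates and geometric inequalities under intermediate Ricci curvature}, arXiv:2609.13690.

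\bibitem{L25}
J. Lee, \emph{A Willmore-type inequality for hypersurfaces with asymptotic or integral Ricci curvature bounds}, arXiv:2508.20298.

\bibitem{PY26}
S. Pan and C. Yi, \emph{A comparison theorem with applications to sharp geometric inequalities for submanifolds}, arXiv:2605.06074.

\bibitem{PSW97}
P. Petersen, S. D. Shteingold, and G. Wei, \emph{Comparison geometry with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1011--1030.

\bibitem{PW97}
P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1031--1045.

\bibitem{Y92}
D. Yang, \emph{Convergence of Riemannian manifolds with integral bounds on curvature. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 77--105.

\end{thebibliography}

\end{document}
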